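\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand\E{\operatorname{\mathbb E}}
\newcommand\PP{\operatorname{\mathbb P}}
\newcommand\disc{\operatorname{disc}}
\newcommand\bs{\operatorname{bs}}
\newcommand\av{\operatorname{av}}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\ip[1]{\langle#1\rangle}
\newcommand\eps{\varepsilon}
\newcommand\gf{\varphi}
\newcommand\go{\omega}
\newcommand\bj{\mathbf j}
\newcommand\etta{\mathbf 1}
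\newcommand\tnu{\widetilde\nu}

\title{Intersections of three or more hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Several $k$-uniform hypergraphs on $n$ vertices, with densities bounded away
from $0$ and $1$, are placed on a common vertex set. How far from its mean can
the number of common edges be made? Bollob\'as and Scott conjectured that for
two hypergraphs a deviation of order $n^{(k+1)/2}$ is always possible, but this
is false for every $k\ge3$. We show that the conjectured inequality holds for
three or more hypergraphs, in every uniformity. We also find the order of the
smallest possible discrepancy for all $k\ge3$: it is $n^{(k+1)/2}$ for three
hypergraphs, and $n^{(k+1)/2}\sqrt{\log n}$ for any fixed number that is at
least four. The proofs use the orthogonal decomposition of a symmetric function
into levels, and the behaviour of these levels under multiplication.
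\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Erd\H os and Spencer \cite{ES} proved that every $k$-uniform hypergraph on $n$
vertices has a vertex subset in which the numbers of edges and non-edges differ
by at least $c_kn^{(k+1)/2}$. Versions for other densities, and one-sided
versions, were given by Erd\H os, Goldberg, Pach and Spencer \cite{EGPS} and by
Bollob\'as and Scott \cite{BS06}.

Counting the edges in a subset is the same as intersecting with a clique.
Bollob\'as and Scott \cite{BS11} replaced the clique by a second arbitrary
hypergraph, and defined the discrepancy of the pair as the largest deviation,
over all relabellings, of the number of common edges from its mean. They
conjectured that two hypergraphs of moderate densities always have discrepancy
at least $cn^{(k+1)/2}$, and more strongly that the product of the largest
positive and the largest negative deviation is at least $cn^{k+1}$. They proved
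this for graphs. Later they found a counterexample for $k=3$ \cite{BS15}, and
Luong-Le, Tran and Yang \cite{LTY} showed that the conjecture fails for every
$k\ge3$.

One may then ask how many hypergraphs have to be intersected before the
conjectured bound becomes true, and whether it is then the right bound. For
graphs, Yang and Zeng \cite{YZ} extended the inequality to any fixed number of
graphs by keeping two of them and averaging over the others. The same argument
applies to hypergraphs as soon as some two of them have large discrepancy. By
\cite{LTY}, such a pair can be found among any three hypergraphs if $k\le13$,
and among any $O(k^{0.525})$ hypergraphs in general. As far as we know, it has
been open whether a number independent of $k$ suffices, and the order of the
minimal discrepancy of three or more hypergraphs has not been known for any
$k\ge3$.

The purpose of the present paper is to answer both questions. Three hypergraphs
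always suffice, also for the product inequality (Theorem~\ref{T3}). The bound
$n^{(k+1)/2}$ is attained for three hypergraphs, but from four hypergraphs on
there is an extra factor $\sqrt{\log n}$, so that random hypergraphs are
optimal up to a constant (Theorems~\ref{T4} and~\ref{Tmin}).

The method is as follows. A hypergraph splits into orthogonal parts, which we
call levels $0,\dots,k$. Two hypergraphs have large discrepancy if they have
substantial weight on a common positive level \cite{BS15}, and the
counterexamples occur because they need not have such a level. However, an
indicator function always has weight on some level above $k/2$, and a random
intersection of hypergraphs with weight on levels $a$ and $b$ has weight on
every level from $\max(a,b)$ to $\min(a+b,k)$. Hence, of any three hypergraphs,
two can be intersected so as to share a level with the third.

The logarithmic factor takes more work. It comes from a result on the top level
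(Theorem~\ref{Ttop}), which is stated in Section~\ref{S:levels} and proved in
Section~\ref{S:pf}. The lower bounds are derived in Section~\ref{S:appl}, and
the matching constructions are given in Section~\ref{S:sharp}. We do not improve
the results of \cite{LTY} on pairs; this and some other open problems are
discussed in Section~\ref{S:further}.

\section{Notation and some background}\label{S:not}

\subsection{General notation}

We write $V=[n]:=\{1,\dots,n\}$. A \emph{$k$-graph} is a $k$-uniform hypergraph
on $V$. A \emph{kernel} is a function $f$ from the $k$-subsets of $V$ to
$[0,1]$, and a $k$-graph is identified with the indicator of its edge set. The
\emph{density} $d(f)$ is the average of $f$ over the $k$-sets. For a
permutation $\pi$ of $V$ we let $f_\pi(A):=f(\pi^{-1}A)$.

We also regard a kernel as a symmetric function on $V^k$ which vanishes when
two coordinates are equal. Finite sets carry the uniform probability measure,
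and $\ip{\cdot,\cdot}$ and $\norm{\cdot}$ refer to $L^2$ of this measure. (In
Section~\ref{SS:rough} we also use the ordinary scalar product $u\cdot v$ and
length $|u|$ in $\mathbb R^N$.) For $\go\in\{0,1\}^j$ we let
$|\go|:=\sum_i\go_i$.

We will often replace distinct random vertices by independent ones. If $\Phi$
is a function on $V^s$ with $|\Phi|\le B$, and $\E'$ denotes the average over
$s$-tuples of distinct vertices, then
\begin{equation}\label{repl}
 |\E\Phi-\E'\Phi|\le s^2B/n,
\end{equation}
since a uniform $s$-tuple has a repetition with probability at most
$\binom s2/n$.

\subsection{Intersections and discrepancy}

Let $f_1,\dots,f_r$ be kernels. Their \emph{intersection numbers} are the sums
\begin{equation}
 I(\pi_1,\dots,\pi_r):=\sum_{A}\prod_{i=1}^r (f_i)_{\pi_i}(A)
\end{equation}
over all $k$-sets $A$, where $\pi_1,\dots,\pi_r$ are permutations of $V$. For
$k$-graphs this is the number of common edges after relabelling. The mean over
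all permutations is $\bar I:=\binom nk\prod_i d(f_i)$.

\begin{definition}
The positive and negative discrepancies of $f_1,\dots,f_r$ are
\begin{equation}
 \disc^+(f_1,\dots,f_r):=\max I-\bar I,\qquad
 \disc^-(f_1,\dots,f_r):=\bar I-\min I,
\end{equation}
and the discrepancy $\disc(f_1,\dots,f_r)$ is the larger of the two.
\end{definition}

This is the definition in \cite{BS11,BS15} when $r=2$, and in \cite{YZ} when
$k=2$.

\begin{assumptions}\label{AAA}
The integers $k\ge3$ and $r\ge3$ and the number $\gamma\in(0,\frac12)$ are
fixed, and $n$ is sufficiently large in terms of them. $G_1,\dots,G_r$ are
$k$-graphs with densities in $[\gamma,1-\gamma]$.
\end{assumptions}

The letters $c$ and $C$ denote positive constants, which may change from one
occurrence to the next. They, and the constants implicit in $O(\cdot)$, depend
only on the fixed parameters.

\begin{example}[Bollob\'as and Scott \cite{BS15}]\label{EBS}
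Let $k=3$ and $V=V_1\cup V_2$, and let $G$ consist of the triples that meet both
parts. Let $H$ be a union of $\lambda$ edge-disjoint Steiner triple systems.
Each edge of $G$ contains exactly two pairs from $V_1\times V_2$, and each such
pair lies in $\lambda$ edges of $H$. Hence every intersection number equals
$\lambda|V_1||V_2|/2$, and $\disc(G,H)=0$.
\end{example}

Luong-Le, Tran and Yang \cite{LTY} let $\bs(k)$ be the least number such that
any $\bs(k)$ $k$-graphs of moderate densities include a pair with discrepancy
at least $cn^{(k+1)/2}$. They proved that $3\le\bs(k)=O(k^{0.525})$ for $k\ge3$,
and that $\bs(k)=3$ for $3\le k\le13$; the earlier bound was $k+1$ \cite{BS15}.
Two independent random $k$-graphs of fixed densities have discrepancy of order
$n^{(k+1)/2}\sqrt{\log n}$, as shown by Bollob\'as and Scott \cite{BSrandom} and
by Ma, Naves and Sudakov \cite{MNS}.

We record two simple facts. The first is the averaging argument used in
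\cite{YZ}.

\begin{lemma}\label{Lav}
Let $f_1,\dots,f_r$ be kernels, $r\ge3$.
\begin{enumerate}
\item[(i)] $\disc^\pm(f_1,\dots,f_r)\ge d(f_r)\disc^\pm(f_1,\dots,f_{r-1})$.
\item[(ii)] For every $\pi$,
$\disc\bigl(f_1\cdot(f_2)_\pi,f_3,\dots,f_r\bigr)\le2\disc(f_1,\dots,f_r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the average of $I(\pi_1,\dots,\pi_r)$ over $\pi_r$ is $d(f_r)$ times
the corresponding intersection number of $f_1,\dots,f_{r-1}$. For (ii), every
intersection number of the shorter family is an intersection number of
$f_1,\dots,f_r$. Any two of them thus differ by at most
$2\disc(f_1,\dots,f_r)$.
\end{proof}

\subsection{The results}

\begin{theorem}\label{T3}
Under Assumptions~\ref{AAA},
\begin{equation}\label{t3}
 \disc^+(G_1,\dots,G_r)\,\disc^-(G_1,\dots,G_r)\ge cn^{k+1}.
\end{equation}
In particular, $\disc(G_1,\dots,G_r)\ge cn^{(k+1)/2}$.
\end{theorem}

\begin{theorem}\label{T4}
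Under Assumptions~\ref{AAA}, if $r\ge4$, then
\begin{equation}\label{t4}
 \disc(G_1,\dots,G_r)\ge cn^{(k+1)/2}\sqrt{\log n}.
\end{equation}
\end{theorem}

Both theorems are sharp. Let $\mu_r(n)$ be the minimum of
$\disc(G_1,\dots,G_r)$ over all $k$-graphs with densities in
$[\gamma,1-\gamma]$, and let
\begin{equation}\label{qk}
 q_k:=\frac{k!}{2(k-1)^{k-1}}\in\bigl(0,\tfrac34\bigr].
\end{equation}

\begin{theorem}\label{Tmin}
Let $k\ge3$. As $n\to\infty$,
\begin{enumerate}
\item[(i)] $\mu_3(n)=\Theta\bigl(n^{(k+1)/2}\bigr)$ for every
$0<\gamma<\min(q_k,\frac14)$;
\item[(ii)] $\mu_r(n)=\Theta\bigl(n^{(k+1)/2}\sqrt{\log n}\bigr)$ for every
$r\ge4$ and $0<\gamma<\frac12$.
\end{enumerate}
\end{theorem}

\section{Transfer to a product space}\label{S:transfer}

We use the decomposition of Hoeffding \cite{Hoeffding}; see also
\cite[Section~8.3]{OD}. Let $\Omega$ be a finite set and let $f$ be a real
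function on $\Omega^k$. Let $E_i$ denote averaging over the $i$th coordinate.
For $S\subseteq[k]$, put
\begin{equation}
 f^S:=\prod_{i\in S}(1-E_i)\prod_{i\notin S}E_i\,f .
\end{equation}
Then $f^S$ depends only on the coordinates in $S$, and has mean $0$ in each of
them. The maps $f\mapsto f^S$ are mutually orthogonal projections with sum the
identity, and $|f^S|\le2^{|S|}\max|f|$.

\begin{definition}
If $f$ is symmetric, its \emph{weight on level $j$} is
$w_j(f):=\norm{f^{[j]}}^2$, for $0\le j\le k$.
\end{definition}

Thus $\norm f^2=\sum_j\binom kj w_j(f)$, and $w_j(f)\le1$ for a kernel.

For independent uniform points $x_1^0,x_1^1,\dots,x_j^0,x_j^1$, let
\begin{equation}
 \Gamma_j:=\sum_{\go\in\{0,1\}^j}(-1)^{|\go|}
 (E_{j+1}\cdots E_kf)(x_1^{\go_1},\dots,x_j^{\go_j}).
\end{equation}
Only the component $f^{[j]}$ contributes to this sum, and its $2^j$ values in
the sum are orthogonal. Hence
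\begin{equation}\label{cube}
 w_j(f)=2^{-j}\E\Gamma_j^2 .
\end{equation}

Bollob\'as and Scott use a slightly different quantity. For a kernel $f$ they
let $W_j(f)$ be the average, over distinct vertices $x_1^0,\dots,x_j^1$, of
\[
 \Bigl|\sum_{\go\in\{0,1\}^j}(-1)^{|\go|}
 \E_B f\bigl(\{x_1^{\go_1},\dots,x_j^{\go_j}\}\cup B\bigr)\Bigr|,
\]
where $B$ is a uniform $(k-j)$-subset of the other $n-2j$ vertices
\cite[Lemma~8]{BS15}. They prove \cite[Theorem~3]{BS15} that, for $n\ge2k$ and
any kernels $f$ and $g$,
\begin{equation}\label{BS}
 \disc^+(f,g)\disc^-(f,g)\ge c_k\,n^{2k+1}\sum_{j=1}^k n^{-j}W_j(f)^2W_j(g)^2 .
\end{equation}

\begin{lemma}[essentially \cite{BS15}]\label{LBS}
Fix $\kappa>0$. If $n$ is large, $1\le j\le k$, and $f,g$ are kernels with
$w_j(f),w_j(g)\ge\kappa$, then $\disc^+(f,g)\disc^-(f,g)\ge cn^{2k+1-j}$.
\end{lemma}

\begin{proof}
By \eqref{repl}, $W_j(f)=\E|\Gamma_j|+O(1/n)$. Since $|\Gamma_j|\le2^j$, it
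follows from \eqref{cube} that $W_j(f)\ge w_j(f)-O(1/n)$. The same holds for
$g$, and we apply \eqref{BS}.
\end{proof}

\section{Levels of hypergraphs and of their intersections}\label{S:levels}

\subsection{A hypergraph has a high level}

The next lemma is the one place where it is essential that our hypergraphs are
unweighted. A stronger result, with $k-O(k^{0.525})$ in place of $k/2$, is
proved in \cite{LTY} by Ramsey theory and estimates for prime gaps. For $k/2$
there is a short argument. The positivity in it is familiar from the fourth
moment theorem of Nualart and Peccati \cite{NP}.

\begin{lemma}\label{Lhigh}
If $G$ is a $k$-graph with density in $[\gamma,1-\gamma]$ and $n$ is large,
then $w_j(G)\ge c$ for some $j>k/2$.
\end{lemma}

\begin{proof}
Let $f$ be the indicator of $G$ on $V^k$, and let
$t_d:=\sum_{j>d}\binom kjw_j(f)\le1$. Then $t_0$ is the variance of $f$, so
$t_0\ge\gamma/4$. It suffices to show that
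\begin{equation}\label{td}
 w_d(f)\le Ct_d^{1/2},\qquad 1\le d\le k/2 .
\end{equation}
Indeed, \eqref{td} gives $t_{d-1}\le Ct_d^{1/2}$, and by iteration
$t_{\lfloor k/2\rfloor}\ge c$.

Let $g:=\sum_{|S|\le d}f^S$, so that $|g|\le3^k$ and $\norm{f-g}^2=t_d$. Since
$f^2=f$, we have $g^2-g=(g-f)(g+f-1)$. Furthermore $g^{[2d]}=0$. Consequently,
\begin{equation}\label{g2}
 \norm{(g^2)^{[2d]}}\le\norm{g^2-g}\le Ct_d^{1/2}.
\end{equation}
A product $f^Sf^T$ with $|S|,|T|\le d$ has no $[2d]$-component unless $S$ and
$T$ partition $[2d]$, and in that case it equals its $[2d]$-component. Thus
\begin{equation}\label{g3}
 (g^2)^{[2d]}=\sum_{S\subseteq[2d],\,|S|=d}f^Sf^{[2d]\setminus S}.
\end{equation}
Write $h$ for $f^{[d]}$, regarded as a symmetric function of $d$ variables. Take
two sets $S,S'$ in \eqref{g3}, and let $x,y,z,u$ be the coordinates in
$S\cap S'$, $S\setminus S'$, $S'\setminus S$ and $[2d]\setminus(S\cup S')$,
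respectively. Then $x$ and $u$ have the same length, and so have $y$ and $z$.
The inner product of the two corresponding terms is
\[
 \E\bigl[h(x,y)h(z,u)h(x,z)h(y,u)\bigr]
 =\E_{y,z}\bigl(\E_x h(x,y)h(x,z)\bigr)^2\ge0 .
\]
For $S=S'$ it equals $w_d(f)^2$. Hence $\norm{(g^2)^{[2d]}}\ge w_d(f)$, and
\eqref{td} follows from \eqref{g2}.
\end{proof}

\subsection{Random intersections}

\begin{lemma}\label{Lprod}
Let $f$ and $g$ be kernels, and suppose that $\max(a,b)\le j\le\min(a+b,k)$. If
$\pi$ is a uniformly random permutation, then
\begin{equation}\label{lprod}
 \E_\pi w_j(fg_\pi)\ge w_a(f)w_b(g)-O(1/n).
\end{equation}
In particular, if $w_a(f),w_b(g)\ge\kappa$ for a fixed $\kappa>0$ and $n$ is
large, then $w_j(fg_\pi)\ge\kappa^2/4$ with probability at least $\kappa^2/4$.
\end{lemma}

\begin{proof}
Expand the square in \eqref{cube}. This writes $w_j(F)$ as the expectation of a
fixed quadratic expression in the values of $F$, at $k$-tuples formed from $2k$
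independent uniform points. Take $F=fg_\pi$. Given that the $2k$ points are
distinct, their images under $\pi^{-1}$ form a uniform tuple of distinct
vertices, independent of the points. Hence, by \eqref{repl},
\[
 \E_\pi w_j(fg_\pi)=w_j(f\otimes g)+O(1/n),
\]
where $(f\otimes g)\bigl((x_i,y_i)_{i=1}^k\bigr):=f(x)g(y)$ is a symmetric
function on $(V\times V)^k$.

The function $f^S\otimes g^T$ depends only on the pairs $(x_i,y_i)$ with
$i\in S\cup T$, and has mean $0$ in each of them. These functions are
orthogonal, and thus
\[
 w_j(f\otimes g)=\sum_{S\cup T=[j]}w_{|S|}(f)\,w_{|T|}(g).
\]
By the assumption on $j$, there is a term with $|S|=a$ and $|T|=b$. This proves
\eqref{lprod}. The final claim follows since $w_j(fg_\pi)\le1$.
\end{proof}

\subsection{The top level}

For a common level $j<k$, Lemma~\ref{LBS} gives discrepancy at least
$cn^{(k+2)/2}$, which is more than we need. For $j=k$ it gives $cn^{(k+1)/2}$.
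This cannot be improved for a pair, as is seen by taking a clique on half of
the vertices and a random $k$-graph. With three kernels to choose from, we can
do better.

\begin{theorem}\label{Ttop}
Fix $\kappa>0$. If $n$ is large and $f_1,f_2,f_3$ are kernels with
$w_k(f_i)\ge\kappa$ for each $i$, then there are $i\ne i'$ such that
\[
 \disc(f_i,f_{i'})\ge cn^{(k+1)/2}\sqrt{\log n}.
\]
\end{theorem}

The proof is postponed to Section~\ref{S:pf}.

\section{Applications to discrepancy}\label{S:appl}

Assume Assumptions~\ref{AAA}. By Lemma~\ref{Lhigh}, we may choose for each $i$
a level $j_i>k/2$ with $w_{j_i}(G_i)\ge c$.

\begin{lemma}\label{L3}
With $j:=\max(j_1,j_2,j_3)$,
\[
 \disc^+(G_1,G_2,G_3)\disc^-(G_1,G_2,G_3)\ge cn^{2k+1-j}.
\]
\end{lemma}

\begin{proof}
We may assume that $j=j_3$. Then $\max(j_1,j_2)\le j\le k<j_1+j_2$. Let
$F_\pi:=G_1\cap(G_2)_\pi$ for a uniformly random $\pi$. By
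Lemma~\ref{Lprod}, we have $w_j(F_\pi)\ge c$ with probability at least $c$.
Hence Lemma~\ref{LBS} yields
\begin{equation}\label{l3a}
 \E_\pi\bigl[\disc^+(F_\pi,G_3)\disc^-(F_\pi,G_3)\bigr]\ge cn^{2k+1-j}.
\end{equation}
Write $D^\pm:=\disc^\pm(G_1,G_2,G_3)$, and let
\[
 Y:=\binom nk\bigl(d(F_\pi)-d(G_1)d(G_2)\bigr)d(G_3).
\]
This is the difference between the mean intersection numbers of the pair
$(F_\pi,G_3)$ and of the triple, and $\E Y=0$. Every intersection number of the
pair is one of the triple, so
\[
 D^+-Y\ge\disc^+(F_\pi,G_3)\ge0,\qquad D^-+Y\ge\disc^-(F_\pi,G_3)\ge0 .
\]
We multiply these inequalities and take expectations. Since
$\E[(D^+-Y)(D^-+Y)]=D^+D^--\E Y^2\le D^+D^-$, the result follows from
\eqref{l3a}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Use Lemma~\ref{L3}, where $j\le k$, and Lemma~\ref{Lav}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
By Lemma~\ref{Lav}(i), we may assume that $r=4$. We consider two cases.

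\smallskip\noindent\emph{Case 1: At least three of the levels $j_i$ are less
than $k$.} By Lemma~\ref{L3}, the corresponding three $k$-graphs have
discrepancy at least $cn^{(k+2)/2}$. We then use Lemma~\ref{Lav}(i).

\smallskip\noindent\emph{Case 2: At least two of the levels $j_i$ equal $k$.}
Suppose that $j_1=j_2=k$. Since $j_3+j_4>k$, Lemma~\ref{Lprod} provides a
permutation $\pi$ such that $F:=G_3\cap(G_4)_\pi$ has $w_k(F)\ge c$. Note that
$d(F)\ge\norm F^2\ge c$. By Theorem~\ref{Ttop}, two of $G_1,G_2,F$ have
discrepancy at least $cn^{(k+1)/2}\sqrt{\log n}$. By Lemma~\ref{Lav}(i), the
same holds for the triple $(G_1,G_2,F)$, with a smaller constant.
Lemma~\ref{Lav}(ii) now gives \eqref{t4}.
\end{proof}

Theorem~\ref{T3} also has a consequence for pairs. The conjecture in
\cite{BS11} becomes true if we are allowed to count the common edges in one
half of the vertex set.

\begin{corollary}
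Let $G$ and $H$ be $k$-graphs with densities in $[\gamma,1-\gamma]$, and let $n$
be large. Then there are a permutation $\pi$ and a set $U$ of
$\lfloor n/2\rfloor$ vertices such that the number of common edges of $G_\pi$
and $H$ inside $U$ differs from $d(G)d(H)\binom{|U|}k$ by at least
$cn^{(k+1)/2}$.
\end{corollary}

\begin{proof}
Let the third $k$-graph be a clique on $\lfloor n/2\rfloor$ vertices. Its
density tends to $2^{-k}$.
\end{proof}

\section{Are the lower bounds sharp?}\label{S:sharp}

We now prove Theorem~\ref{Tmin}. The lower bounds are Theorems~\ref{T3}
and~\ref{T4}. For the upper bounds, note that if all intersection numbers lie
within $s$ of some number, then the discrepancy is at most $2s$. We use the
inequalities of Hoeffding and Bernstein \cite[Chapter~2]{BLM}.

\begin{proof}[Proof of Theorem~\ref{Tmin}\textup{(ii)}]
Let $G_1,\dots,G_r$ be independent random $k$-graphs with edge probability
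$\frac12$. Each intersection number has a binomial distribution with parameters
$\binom nk$ and $2^{-r}$. It differs from its expectation by more than
$(rn^{k+1}\log n)^{1/2}$ with probability at most $2n^{-2rn}$, and there are at
most $n^{rn}$ choices of the permutations. The densities tend to $\frac12$ in
probability.
\end{proof}

The factor $\sqrt{\log n}$ here pays for the number of permutations. To avoid it
for three $k$-graphs, we let two of them be (almost) determined by partitions of
$V$ into boundedly many parts, and arrange that these two do not interact.

\begin{proof}[Proof of Theorem~\ref{Tmin}\textup{(i)}]
Split $V$ into two parts $P$ and $P'$ whose sizes differ by at most $1$. Choose
real numbers $\psi_0,\dots,\psi_k$ with $\psi_0>0$, $\max_s|\psi_s|=1$ and
\[
 (|P|-s)\psi_{s+1}+\bigl(|P'|-(k-1-s)\bigr)\psi_s=0,\qquad 0\le s<k .
\]
Then $\psi_s=(-1)^s+O(1/n)$. Put $\psi(A):=\psi_{|A\cap P|}$. The recursion
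says that
\begin{equation}\label{design}
 \sum_{A\supset T}\psi(A)=0\qquad\text{for every $(k-1)$-set }T .
\end{equation}
Let $G_1$ contain each $k$-set $A$ independently with probability
$(1+\psi(A))/2$. Let $G_3$ be an independent random $k$-graph with edge
probability $\frac12$. Both densities tend to $\frac12$ in probability.

For $G_2$ we take the $k$-uniform version of the hypergraph $G$ in
Example~\ref{EBS}. Split $V$ into $k-1$ parts as equally as possible, and let
the edges be the $k$-sets that meet every part. The density tends to the number
$q_k$ in \eqref{qk}. An edge contains exactly two $(k-1)$-sets that meet every
part, and a non-edge contains none. Hence \eqref{design} implies
\begin{equation}\label{orth}
 \sum_A\psi(A)\etta_{G_2'}(A)=0
\end{equation}
for every relabelling $G_2'$ of $G_2$.

Let $G_2'$ and $G_3'$ be any relabellings of $G_2$ and $G_3$, and put
$\zeta:=\etta_{G_1}-(1+\psi)/2$. By \eqref{orth},
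\begin{equation}\label{split}
 |G_1\cap G_2'\cap G_3'|=\frac{|G_2|}4
 +\sum_A\frac{1+\psi}2\,\etta_{G_2'}\Bigl(\etta_{G_3'}-\frac12\Bigr)
 +\sum_A\zeta\,\etta_{G_2'}\etta_{G_3'} .
\end{equation}

After undoing the relabelling of $G_3$, the first sum has the form
$\sum_Au(A)(\etta_{G_3}(A)-\frac12)$. Here $0\le u\le1$, and $u$ is determined by
one partition of $V$ into two parts and one into $k-1$ parts. There are at most
$(2k-2)^n$ such functions $u$. By Hoeffding's inequality, with probability
tending to $1$, all these sums are at most $Cn^{(k+1)/2}$ in absolute value.

For the second sum, condition on $G_3$. The variables $\zeta(A)$ are
independent and centred, with $|\zeta(A)|\le1$ and variances
$(1-\psi(A)^2)/4=O(1/n)$. The sum thus has variance $O(n^{k-1})$. Since $k\ge3$,
we have $n^{(k+1)/2}\le n^{k-1}$, and Bernstein's inequality shows that the sum
exceeds $n^{(k+1)/2}$ in absolute value with probability at most
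$2e^{-cn^2}$. There are at most $n!^2$ choices of $G_2'$ and $G_3'$.

Consequently, with probability tending to $1$, every intersection number is
$|G_2|/4+O(n^{(k+1)/2})$.
\end{proof}

\section{Further comments}\label{S:further}

\subsection{Weighted hypergraphs}

Theorem~\ref{T3} does not extend to non-constant kernels. Let $u_j$ be a
non-zero linear combination of functions
\[
 A\mapsto\prod_{i=1}^j\bigl(\etta_A(a_i)-\etta_A(b_i)\bigr),
\]
with $a_1,b_1,\dots,a_j,b_j$ distinct, scaled so that $|u_j|\le\frac12$. This is
a polynomial of degree $j$ in the indicators $\etta_A(v)$. It is orthogonal to
every monomial of lower degree, because such a monomial avoids one of the pairs
$\{a_i,b_i\}$ in each product. Each power of $2$ exceeds the sum of the smaller
ones. Hence, if $2^{r-1}\le k$, the $r$ kernels $\frac12+u_1$, $\frac12+u_2$,
$\frac12+u_4,\dots,\frac12+u_{2^{r-1}}$ have discrepancy $0$.

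\subsection{Pairs}

Our argument creates a common level by intersecting two hypergraphs, so it says
nothing about common levels of the original ones. The following question thus
remains open. As pointed out in \cite{LTY}, a positive answer would follow from
a conjecture of von zur Gathen and Roche \cite{GR} on the degrees of symmetric
Boolean functions.

\begin{problem}
Is $\bs(k)$ bounded?
\end{problem}

\subsection{Prescribed densities}

Theorem~\ref{Tmin}(i) uses a $k$-graph whose density is exponentially small in
$k$. We do not know which densities are compatible with the smaller order.

\begin{problem}
For which $k$ and $p_1,p_2,p_3\in(0,1)$ are there three $k$-graphs with densities
$p_i+o(1)$ and discrepancy $O(n^{(k+1)/2})$?
\end{problem}

\section{Proof of Theorem~\ref{Ttop}}\label{S:pf}

We divide the kernels with $w_k\ge\kappa$ into two classes, \emph{smooth} and
\emph{rough}, and show that any two kernels in the same class have large
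discrepancy. In this section the constants depend only on $k$ and $\kappa$, and
$n$ is large. We put
\begin{equation}\label{par}
 M:=2^k,\qquad \eta:=\frac{\kappa}{16k^4},\qquad
 \theta:=n^{-\delta},\quad\text{where }\delta:=\frac1{k^22^{k+3}} .
\end{equation}
Note that $26\delta<1$.

\subsection{Smooth and rough kernels}\label{SS:class}

Let $f$ be a kernel with $w_k(f)\ge\kappa$, and let $\gf:=f^{[k]}$. Then $\gf$ is
symmetric, $|\gf|\le M$ and $\kappa\le\norm\gf^2\le1$.

For $z\in V^{k-2}$, the function $\gf_z(x,y):=\gf(x,y,z)$ defines a self-adjoint
operator $u\mapsto\E_y\gf_z(\cdot,y)u(y)$ on $L^2(V)$. Write
$\gf_z(x,y)=\sum_i\lambda_ie_i(x)e_i(y)$ with orthonormal eigenfunctions $e_i$.
Let $\Pi_z$ be the projection onto the span of those $e_i$ that have
$|\lambda_i|>\theta$. Since $\sum_i\lambda_i^2\le M^2$, its rank is at most
$R:=M^2\theta^{-2}$. Define
\begin{equation}
 h(x,y,z)=h_z(x,y):=\sum_{|\lambda_i|\le\theta}\lambda_ie_i(x)e_i(y).
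\end{equation}
This function has the following properties.
\begin{enumerate}
\item[(H1)] $|h|\le C\theta^{-3}$. Indeed, $|e_i|\le M/|\lambda_i|$ by the
Cauchy--Schwarz inequality, so each of the at most $R$ terms removed from
$\gf_z$ is bounded by $M^2/\theta$.
\item[(H2)] $\E_yh(x,y,z)^2\le M^2$ for all $x$ and $z$, since
$h_z(x,\cdot)=(1-\Pi_z)\gf_z(x,\cdot)$.
\item[(H3)] $h_z$ has operator norm at most $\theta$ and Hilbert--Schmidt norm
at most $M$.
\item[(H4)] $\E_xh(x,y,z)=0$, since the range of $\gf_z$ is orthogonal to the
constants. Furthermore, $\ip{\gf,h}=\norm h^2\le1$.
\end{enumerate}

\begin{definition}
The kernel $f$ is \emph{rough} if $\norm h^2\ge\eta$, and \emph{smooth}
otherwise.
\end{definition}

For a smooth kernel, a typical two-dimensional slice of $\gf$ is close to a
matrix of low rank. We show that then $\gf$ itself correlates with a product
function. The proof uses random sampling of columns, a standard device in
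low-rank approximation; see for example \cite{FKV}.

\begin{lemma}\label{Lsmooth}
If $f$ is smooth, then there are functions $u_1,\dots,u_k:V\to[-1,1]$ with
$\ip{\gf,u_1\otimes\dots\otimes u_k}\ge cn^{-1/8}$.
\end{lemma}

\begin{proof}
Let $L:=\lceil RM^2/\eta\rceil\le C\theta^{-2}$. We claim that for each
$s=1,\dots,k-1$ there are subspaces $U_z\subseteq L^2(V)$, indexed by
$z\in V^{k-1-s}$ and of dimension at most $L^s$, such that
\begin{equation}\label{claim}
 \E_{y\in V^s,\,z}\operatorname{dist}\bigl(\gf(\cdot,y,z),U_z\bigr)^2
 \le(2s-1)^2\eta .
\end{equation}
For $s=1$ we take the range of $\Pi_z$; then the left-hand side is $\norm h^2$.

Suppose that the claim holds for some $s\le k-2$. Write the variables as
$(x,y,v,z)$ with $y\in V^s$, $v\in V$ and $z\in V^{k-2-s}$. Let
$\ell(\cdot,y,v,z)$ be the orthogonal projection of $\gf(\cdot,y,v,z)$ onto
$U_{(v,z)}$. Then $\norm{\gf-\ell}\le(2s-1)\sqrt\eta$, and
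$\E_x\ell(x,y,v,z)^2\le M^2$ for all $y,v,z$.

Let $\Pi$ be the orthogonal projection on $L^2(V^k)$ that applies $\Pi_{(y,z)}$
in the variable $v$. By the symmetry of $\gf$, we have
$\norm{\gf-\Pi\gf}=\norm h\le\sqrt\eta$. Hence
$\norm{\gf-\Pi\ell}\le2s\sqrt\eta$. Denoting the integral kernel of
$\Pi_{(y,z)}$ by the same symbol,
\begin{equation}\label{Piell}
 (\Pi\ell)(x,y,v,z)=\E_{v'}\Pi_{(y,z)}(v,v')\,\ell(x,y,v',z).
\end{equation}
We replace the expectation in \eqref{Piell} by the average over $L$ independent
uniform points $v_1,\dots,v_L$. Since
$\E_v\Pi_{(y,z)}(v,v')^2=\Pi_{(y,z)}(v',v')$, and the average of this over $v'$
is the rank of $\Pi_{(y,z)}$, the expected squared $L^2$-error is at most
\[
 \frac1L\,\E_{x,y,v,z,v'}\Pi_{(y,z)}(v,v')^2\,\ell(x,y,v',z)^2
 \le\frac{RM^2}L\le\eta .
\]
Fix points for which the error is at most $\sqrt\eta$. We obtain a function
within distance $(2s+1)\sqrt\eta$ of $\gf$ which, as a function of $x$, lies in
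$\sum_{i=1}^LU_{(v_i,z)}$. These sums serve as the subspaces for $s+1$, and the
claim follows by induction.

For $s=k-1$ there is a single subspace $U$, of dimension at most $L^{k-1}$. Let
$P$ be the orthogonal projection onto it. Applying $P$ in the first variable
changes $\gf$ by at most $2k\sqrt\eta$ in norm, and by symmetry the same holds
for each variable. Thus
$\norm{\gf-P^{\otimes k}\gf}\le2k^2\sqrt\eta=\sqrt\kappa/2$, and so
$\norm{P^{\otimes k}\gf}\ge\sqrt\kappa/2$. Expanding in an orthonormal basis of
$U$, we find unit vectors $u_1,\dots,u_k$ with
\[
 |\ip{\gf,u_1\otimes\dots\otimes u_k}|\ge cL^{-k(k-1)/2}\ge c\theta^{k(k-1)} .
\]

It remains to make the $u_i$ bounded. Suppose that $\norm{u_i}\le1$ for all $i$
and that the inner product is $\alpha$. Let
$g(x):=\E\,\gf(x,x_2,\dots,x_k)\prod_{i\ge2}u_i(x_i)$. Then $|g|\le M$ and
$\norm g\ge|\alpha|$. Replacing $u_1$ by $g/M$ gives the inner product
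$\norm g^2/M\ge\alpha^2/M$. After doing this for each index in turn, we have
$|u_i|\le1$ for all $i$, and the inner product is at least
$c\theta^{k(k-1)2^k}\ge cn^{-1/8}$.
\end{proof}

\subsection{Switchings}\label{SS:switch}

As in \cite{BS15}, we produce different intersection numbers by applying
disjoint transpositions. Here we combine them with an arbitrary permutation of
a further set of vertices.

Let $f$ and $g$ be kernels and let $N:=\lfloor n/(2k)\rfloor$. Choose distinct
vertices $a_{ij}^\go$, for $i\in[k]$, $j\in[N]$ and $\go\in\{0,1\}$, uniformly at
random. Independently, choose distinct vertices $b_{ij}^\go$ in the same way. We
call the vertices $a_{ij}^\go$ with a given $i$ the $i$th \emph{group}. Let $X$
be the first group, and let $X':=\{b_{1j}^\go\}_{j,\go}$. For $x\in X$ and
$\bj=(j_2,\dots,j_k)\in[N]^{k-1}$, let
\[
 \Delta f(x;\bj):=\sum_{\go_2,\dots,\go_k}(-1)^{\go_2+\dots+\go_k}
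 f\bigl(x,a_{2j_2}^{\go_2},\dots,a_{kj_k}^{\go_k}\bigr).
\]
Define $\Delta g(x';\bj)$ for $x'\in X'$ similarly, using the $b$'s. Given signs
$\eps_{ij}=\pm1$ for $2\le i\le k$ and $j\in[N]$, put
\begin{equation}\label{Z}
 Z(x,x'):=N^{-(k-1)/2}\sum_{\bj}\Delta f(x;\bj)\,\Delta g(x';\bj)
 \prod_{i=2}^k\eps_{ij_i}.
\end{equation}

\begin{lemma}\label{Lswitch}
For every choice of the vertices and the signs, and any two bijections
$\tau,\tau':X\to X'$,
\[
 \sum_{x\in X}\bigl(Z(x,\tau x)-Z(x,\tau'x)\bigr)\le2^kN^{-(k-1)/2}\disc(f,g).
\]
\end{lemma}

\begin{proof}
For $t=(t_2,\dots,t_k)\in\{\pm1\}^{k-1}$, define a permutation $\sigma_t$ of $V$
as follows. On $X$ it equals $\tau$. For $i\ge2$ it maps $a_{ij}^\go$ to
$b_{ij}^\go$ if $t_i\eps_{ij}=1$, and to $b_{ij}^{1-\go}$ otherwise. On the
remaining vertices it is a fixed bijection, independent of $t$ and $\tau$. Let
\[
 J(\tau):=\sum_tt_2\cdots t_k\sum_Af(A)\,g(\sigma_tA).
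\]
The inner sums are intersection numbers, and the coefficients $t_2\cdots t_k$
sum to $0$. Thus $|J(\tau)|\le2^{k-1}\disc(f,g)$.

If $A$ misses the $i$th group for some $i\ge2$, then $\sigma_tA$ does not depend
on $t_i$, so $A$ contributes $0$. The sets disjoint from $X$ contribute an
amount that does not depend on $\tau$. Every other set has exactly one vertex in
each group, say $A=\{x,a_{2j_2}^{\go_2},\dots,a_{kj_k}^{\go_k}\}$, and then
\[
 \sum_tt_2\cdots t_k\,g(\sigma_tA)
 =(-1)^{\go_2+\dots+\go_k}\,\Delta g(\tau x;\bj)\prod_{i=2}^k\eps_{ij_i}.
\]
Summing over these sets, we see that $J(\tau)$ equals
$N^{(k-1)/2}\sum_xZ(x,\tau x)$ plus a term independent of $\tau$. The lemma
follows by considering $J(\tau)-J(\tau')$.
\end{proof}

\subsection{Two smooth kernels}

\begin{lemma}\label{Lss}
If $f$ and $g$ are smooth, then $\disc(f,g)\ge cn^{k-1/4}$.
\end{lemma}

\begin{proof}
Introduce also signs $\eps_{1j}$. Let $\tau$ map $a_{1j}^\go$ to $b_{1j}^\go$ if
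$\eps_{1j}=1$ and to $b_{1j}^{1-\go}$ otherwise, and let $\tau'$ make the
opposite choice for every $j$. For $(j_1,\bj)\in[N]^k$, put
\[
 \Delta f(j_1,\bj):=\Delta f(a_{1j_1}^0;\bj)-\Delta f(a_{1j_1}^1;\bj),
\]
and similarly for $g$. Lemma~\ref{Lswitch} then says that
\begin{equation}\label{multi}
 \sum_{j_1,\bj}\Delta f(j_1,\bj)\,\Delta g(j_1,\bj)\prod_{i=1}^k\eps_{ij_i}
 \le2^k\disc(f,g).
\end{equation}
The left-hand side is affine in each $\eps_{ij}$. Hence \eqref{multi} holds for
all real $\eps_{ij}\in[-1,1]$.

Let $u_1,\dots,u_k$ and $v_1,\dots,v_k$ be given by Lemma~\ref{Lsmooth} for $f$
and $g$, respectively, and take $\eps_{ij}:=u_i(a_{ij}^0)v_i(b_{ij}^0)$. If the
vertices were independent, then averaging $\Delta f(j_1,\bj)$ over the
$a_{ij_i}^1$ would give $f^{[k]}(a_{1j_1}^0,\dots,a_{kj_k}^0)$. Thus, by
\eqref{repl},
\[
 \E\Bigl[\Delta f(j_1,\bj)\prod_{i=1}^ku_i(a_{ij_i}^0)\Bigr]
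 =\ip{f^{[k]},u_1\otimes\dots\otimes u_k}+O(1/n)\ge cn^{-1/8}.
\]
The same holds for $g$, and the $a$'s are independent of the $b$'s. The
left-hand side of \eqref{multi} therefore has expectation at least
$cN^kn^{-1/4}$.
\end{proof}

\subsection{Two rough kernels}\label{SS:rough}

\begin{lemma}\label{Lrr}
If $f$ and $g$ are rough, then $\disc(f,g)\ge cn^{(k+1)/2}\sqrt{\log n}$.
\end{lemma}

We now let the signs in \eqref{Z} be independent and uniform. A typical entry
of the matrix $Z$ then has order at least $1$, and we want a bijection $\tau$
along which the entries have average of order at least $\sqrt{\log n}$. We will
construct a fractional bijection that favours large entries, using Riesz
products as likelihood ratios. Roughness is what makes its row and column sums
nearly constant.

\begin{proof}
Let $h$ and $h'$ be the functions defined in Section~\ref{SS:class} for $f$ and
$g$. We regard the elements of $X$ and $X'$ as indexed by their labels
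$(1,j,\go)$. Thus, for a fixed position $p=(x,x')\in X\times X'$, the vertices
$x$ and $x'$ are random. We write $\av$ for an average over positions.

Write $\bj=(j,\rho)$ with $\rho=(j_3,\dots,j_k)$, and put
\[
 \eps_j:=\eps_{2j},\qquad\xi_\rho:=\prod_{i=3}^k\eps_{ij_i},\qquad
 y_j:=a_{2j}^0,\qquad z_\rho:=(a_{3j_3}^0,\dots,a_{kj_k}^0).
\]
Define $y_j'$ and $z_\rho'$ in the same way from the $b$'s. For $p=(x,x')$,
define vectors $\alpha(p),\nu(p)\in\mathbb R^N$ by
\begin{align}
 \alpha_j(p)&:=N^{-(k-1)/2}\sum_\rho\xi_\rho\,
 \Delta f(x;j,\rho)\,\Delta g(x';j,\rho),\\
 \nu_j(p)&:=N^{-(k-1)/2}\sum_\rho\xi_\rho\,h(x,y_j,z_\rho)\,h'(x',y'_j,z'_\rho).
\end{align}
These vectors are independent of $(\eps_j)_j$, and
$Z(p)=\sum_j\eps_j\alpha_j(p)$.

\smallskip\noindent\emph{Step 1: Moments.}
The variables $\xi_\rho$ are orthonormal, and independent of the vertices.
Moreover, $\E\xi_{\rho_1}\xi_{\rho_2}\xi_{\rho_3}\xi_{\rho_4}$ is always $0$ or
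$1$, and
\begin{equation}\label{four}
 \sum_{\rho_1,\dots,\rho_4}\E\xi_{\rho_1}\xi_{\rho_2}\xi_{\rho_3}\xi_{\rho_4}
 \le3^{k-2}N^{2(k-2)} .
\end{equation}
By \eqref{repl}, (H1) and (H4),
\[
 \E\bigl[\Delta f(x;j,\rho)h(x,y_j,z_\rho)\bigr]
 =\Bigl\langle\prod_{i=2}^k(1-E_i)f,\,h\Bigr\rangle+o(1)
 =\ip{f^{[k]},h}+o(1)=\norm h^2+o(1).
\]
Also $\E h(x,y_j,z_\rho)^2=\norm h^2+o(1)$, and the same formulas hold for $g$
and $h'$. Since $\eta\le\norm h^2,\norm{h'}^2\le1$, we obtain
\begin{equation}\label{m2}
 \E\,\alpha(p)\cdot\nu(p)\ge\eta^2/2,\qquad\E|\nu(p)|^2\le2 .
\end{equation}
By \eqref{four} and (H1), we have $\E\alpha_j(p)^4\le CN^{-2}$, and
\begin{equation}\label{m4}
 \E|\alpha(p)|^4\le N\sum_j\E\alpha_j(p)^4\le C,\qquad
 \E\nu_j(p)^4\le C\theta^{-24}N^{-2}.
\end{equation}

We claim that if $p\ne q$ lie in the same row or in the same column, then
\begin{equation}\label{corr}
 \E\bigl(\nu(p)\cdot\nu(q)\bigr)^2\le C\theta^2 .
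\end{equation}
By symmetry, we may assume that $p=(x,x')$ and $q=(x,x'')$. Then
$\nu(p)\cdot\nu(q)=N^{-(k-2)}\sum_{\rho,\sigma}\xi_\rho\xi_\sigma T_{\rho\sigma}$,
where
\[
 T_{\rho\sigma}:=\frac1N\sum_jh(x,y_j,z_\rho)\,h(x,y_j,z_\sigma)\,
 h'(x',y_j',z'_\rho)\,h'(x'',y_j',z'_\sigma).
\]
By \eqref{four} and the Cauchy--Schwarz inequality, it suffices to show that
$\E T_{\rho\sigma}^2\le C\theta^2$ for all $\rho$ and $\sigma$.

Expand the square as a double sum over $j$. By (H1), the diagonal terms
contribute $O(\theta^{-24}/n)$. In each of the other terms, we use \eqref{repl}
to make vertices with different labels independent, with an error of the same
order. (The tuples $z_\rho$ and $z_\sigma$ may still have coordinates in
common.) The term then becomes
\[
 \E\bigl(\E_yh(x,y,z_\rho)h(x,y,z_\sigma)\bigr)^2\cdot
 \E\bigl(\E_yh'(x',y,z'_\rho)h'(x'',y,z'_\sigma)\bigr)^2 .
\]
The first factor is at most $M^4$ by (H2). In the second factor, fix $z'_\rho$
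and $z'_\sigma$. The average over $x'$ and $x''$ is the squared Hilbert--Schmidt
norm of the product of the operators $h'_{z'_\rho}$ and $h'_{z'_\sigma}$, which
is at most $\theta^2M^2$ by (H3). Since $\theta^{-24}/n\le\theta^2$, this proves
\eqref{corr}.

\smallskip\noindent\emph{Step 2: Truncation.}
Let $K$ be a large constant, and put
\begin{equation}
 \beta:=\frac{\sqrt{\log(1/\theta)}}{2K},\qquad\text{so that}\quad
 e^{\beta^2K^2}=\theta^{-1/4}.
\end{equation}
Let $\tnu(p):=\nu(p)$ if $|\nu(p)|\le K$ and $\max_j|\nu_j(p)|\le1/\beta$, and
let $\tnu(p):=0$ otherwise. By \eqref{m2}, \eqref{m4} and Markov's inequality,
\[
 \PP\bigl(\tnu(p)\ne\nu(p)\bigr)\le\frac2{K^2}+\frac{C\beta^4\theta^{-24}}N
 \le\frac3{K^2}.
\]
H\"older's inequality, with exponents $4$, $2$ and $4$, now gives
$\E|\alpha(p)\cdot(\nu(p)-\tnu(p))|\le CK^{-1/2}$, where $C$ does not depend on
$K$. We fix $K$ so large that this is at most $\eta^2/4$. Then, by \eqref{m2},
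\begin{equation}\label{signal}
 \E\,\alpha(p)\cdot\tnu(p)\ge\eta^2/4 .
\end{equation}
Note that \eqref{corr} holds for $\tnu$ too.

\smallskip\noindent\emph{Step 3: An almost doubly stochastic matrix.}
Define
\begin{equation}
 Q(p):=\prod_{j=1}^N\bigl(1+\beta\eps_j\tnu_j(p)\bigr)\ge0 .
\end{equation}
Let $\E_\eps$ denote expectation over $(\eps_j)_j$ only. Then $\E_\eps Q(p)=1$
and $\E_\eps Q(p)Z(p)=\beta\,\alpha(p)\cdot\tnu(p)$. Hence \eqref{signal} gives
\begin{equation}\label{gain}
 \E\av(QZ)\ge\beta\eta^2/4 .
\end{equation}
Furthermore, since $e^s\le1+|s|e^{|s|}$ and $|\tnu(p)\cdot\tnu(q)|\le K^2$,
\[
 \E_\eps Q(p)Q(q)=\prod_j\bigl(1+\beta^2\tnu_j(p)\tnu_j(q)\bigr)
 \le e^{\beta^2\tnu(p)\cdot\tnu(q)}
 \le1+\beta^2\theta^{-1/4}|\tnu(p)\cdot\tnu(q)| .
\]
Let $Q_1(x)$ and $Q_2(x')$ be the row and column averages of $Q$. We average the
last inequality over $p$ and $q$ in one row, using \eqref{corr} when $p\ne q$.
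This yields
\[
 \E\bigl(Q_1(x)-1\bigr)^2\le\beta^2\theta^{-1/4}\Bigl(C\theta+\frac{K^2}{2N}\Bigr)
 \le\theta^{1/2},
\]
and the same holds for the columns. Consequently,
$\Lambda:=\av|Q_1-1|+\av|Q_2-1|$ satisfies
\begin{equation}\label{Lam}
 (\E\Lambda^2)^{1/2}\le2\theta^{1/4}.
\end{equation}

\smallskip\noindent\emph{Step 4: Rounding.}
We correct the row and column averages by a variant of the procedure of
Altschuler, Weed and Rigollet \cite{AWR}. Let
\[
 Q'(x,x'):=\frac{Q(x,x')}{\max\bigl(1,Q_1(x),Q_2(x')\bigr)}.
\]
The row and column averages of $Q'$ are at most $1$. Denote them by $1-s_1(x)$
and $1-s_2(x')$, and let $\bar s:=\av s_1=\av s_2=1-\av Q'$. We have
\[
 0\le Q-Q'\le Q\cdot\Bigl(\frac{(Q_1-1)_+}{\max(1,Q_1)}
 +\frac{(Q_2-1)_+}{\max(1,Q_2)}\Bigr),
\]
so $\av(Q-Q')\le\Lambda$. Also $|\av Q-1|\le\Lambda$, and thus
$\bar s\le2\Lambda$. Let $Q''(x,x'):=Q'(x,x')+s_1(x)s_2(x')/\bar s$, or
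$Q'':=Q'$ if $\bar s=0$. Then $Q''/(2N)$ is doubly stochastic, and
\begin{equation}\label{round}
 \av|Q-Q''|\le3\Lambda .
\end{equation}
By Birkhoff's theorem, $Q''/(2N)$ is an average of permutation matrices. We
average Lemma~\ref{Lswitch} over the corresponding bijections $\tau$, and over
all bijections $\tau'$, and find
\begin{equation}\label{birk}
 2N\bigl(\av(Q''Z)-\av Z\bigr)\le2^kN^{-(k-1)/2}\disc(f,g).
\end{equation}

It remains to estimate the expectation of the left-hand side. Given the
vertices, $Z(p)$ is a polynomial of degree $k-1$ in independent signs, with
$L^2$-norm at most $4^{k-1}$. Bonami's inequality \cite[Theorem~9.21]{OD} says
that, for $s\ge2$, the $L^s$-norm of such a polynomial is at most
$(s-1)^{(k-1)/2}$ times its $L^2$-norm. Taking $s=\log n$, we get
\[
 \bigl(\E\max_pZ(p)^2\bigr)^{1/2}\le\Bigl(\sum_p\E|Z(p)|^s\Bigr)^{1/s}
 \le C(\log n)^{(k-1)/2}.
\]
Together with \eqref{Lam} and \eqref{round}, this shows that
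\[
 \E\bigl|\av\bigl((Q-Q'')Z\bigr)\bigr|\le C\theta^{1/4}(\log n)^{(k-1)/2}=o(1).
\]
Since $\E Z(p)=0$, it follows from \eqref{gain} and \eqref{birk} that
\[
 \disc(f,g)\ge2^{1-k}N^{(k+1)/2}\bigl(\beta\eta^2/4-o(1)\bigr).
\]
This completes the proof, because $\beta=\sqrt{\delta\log n}/(2K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Ttop}]
Two of the three kernels are both smooth or both rough. In the first case we use
Lemma~\ref{Lss}, noting that $k-\frac14>\frac{k+1}2$. In the second case we use
Lemma~\ref{Lrr}.
\end{proof}

\end{document}
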